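\documentclass[a4paper,12pt]{amsart}

\usepackage{amscd,amssymb,amsmath,amsthm,mathrsfs,enumitem,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CA{{\mathscr A}}
\def\CB{{\mathscr B}}
\def\CK{{\mathscr K}}
\def\CM{{\mathscr M}}
\def\CP{{\mathscr P}}
\def\CQ{{\mathscr Q}}
\def\bC{{\mathbb C}}
\def\bS{{\mathbb S}}
\def\rN{{\mathrm N}}
\DeclareMathOperator{\Map}{Map}
\newcommand{\atom}[1]{\langle #1\rangle}

\begin{document}

\title{Skew units and the Catalan simplicial set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Motzkin numbers $1,1,2,4,9,21,51,127,\dots$ count, among many other things, the non-degenerate simplices of the Catalan simplicial set $\bC$, which is the nerve of the monoidal poset $(\mathbf 2,\vee,0)$. Those of dimension at most four have a categorical meaning. Buckley, Garner, Lack and Street~\cite{BGLS} proved that maps from $\bC$ to the nerve of a monoidal bicategory $\CB$ are in bijection with skew monoidales in $\CB$, once the unit object of $\CB$ has been replaced by its tensor square. For $\CB=\mathrm{Cat}$ these are the skew-monoidal categories of Szlach\'anyi~\cite{Szl}. They have a product, a unit $I$, and constraints
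\[
\alpha\colon (ab)c\to a(bc),\qquad \lambda\colon Ia\to a,\qquad \rho\colon a\to aI,
\]
which need not be invertible, subject to the pentagon and to four axioms involving the unit.

Buckley~\cite{Buckley} extended this correspondence to a biequivalence. He also went up a dimension, treating monoidal bicategories and, under a restriction on the maps, skew-monoidal bicategories. Greenspan~\cite{Greenspan} studied maps into a larger nerve of $\mathrm{Cat}$. All these targets see only finitely many levels of coherence. In~\cite{BGLS2} it is suggested that the remaining simplices of $\bC$ describe the coherence needed in higher dimensions.

Our aim is to classify maps into targets which see all of $\bC$. There is a simplicial subset $\bS\subset\bC$ with one non-degenerate simplex in each dimension. A map out of $\bS$ provides a product, an associativity constraint, a cell in the pentagon, and one further associativity cell in each higher dimension. We call it a \emph{skew semimonad}; related lax structures occur in~\cite{Dyckerhoff,GalGal}. All the other simplices of $\bC$, whose number grows exponentially with the dimension, concern the unit. We prove the following.
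\begin{itemize}
\item[(a)] Let $\CK$ be an $(\infty,3)$-category, such as the delooping of a monoidal $(\infty,2)$-category. The space of maps $\bC\to\rN\CK$ is equivalent to the space of those skew semimonads for which \emph{there exist} $I$, $\lambda$ and $\rho$ satisfying the four unit axioms up to homotopy. No compatibility between the homotopies is required (Corollary~\ref{cor:three}).
\item[(b)] There is a corresponding classification in every $(\infty,n)$-category, $n\le\infty$, in which none of the associativity cells need be invertible. It applies to the \emph{strong} maps, those which invert the simplices of dimension at least four outside $\bS$. It also holds with many objects, indexed by an arbitrary simplicial set (Theorem~\ref{thm:main}).
\item[(c)] The restriction to strong maps can be dropped if and only if $n\le3$ (Proposition~\ref{prop:sharp}).
\item[(d)] In (a), one may replace $\bC$ by a simplicial subset with seven non-degenerate simplices in each dimension $\ge4$ (Corollary~\ref{cor:seven}).
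\item[(e)] The free $(\infty,3)$-category on $\bC$ is obtained from that on $\bS$ by attaching $18$ cells, of dimension at most five. It thus has a presentation with just one cell in each dimension $\ge6$, and this number is the least possible (Theorem~\ref{thm:finite}).
\end{itemize}
For a monoidal bicategory, (a) reduces to the homotopy-invariant form of the theorem of~\cite{BGLS}. We do not classify the maps which fail to be strong when $n\ge4$; by (c), they are not determined by their semimonads.

There are two precedents for the uniqueness asserted here. Andrianopoulos~\cite{Andr} showed that the unit of a skew-monoidal category, or of a skew monoidale, is unique up to a unique isomorphism. At that level there is no higher coherence to construct. Lurie~\cite[\S5.4.3]{HA} showed that a non-unital algebra in a monoidal $\infty$-category which has a unit up to homotopy has an essentially unique coherent unit; see~\cite{Harpaz,Haugseng,JK,Oldervoll,Steimle} for related results. There the constraints are invertible, so that multiplication by the unit is an equivalence. For a skew unit this fails on both sides. We use instead the fact that substituting $I$ for a variable, and then composing with $\rho$ and $\lambda$, undoes one particular face operation.

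The idea of choosing a simplex provisionally, and correcting it with the help of simplices of higher dimension, comes from obstruction theory; Steimle~\cite{Steimle} uses it to construct degeneracies. The theorem of Riehl and Verity~\cite{RV} on coherent adjunctions suggested that non-invertible cells might still express a property. The decomposition of a simplex about one of its facets goes back to Street~\cite{Fillers}, and the upper bound in (e) uses the mapping torus trick of Mather~\cite{Mather}, in the form found in~\cite{KECA}.

\section{Skew multiplications and skew units}\label{sec:skew}

By an $(\infty,n)$-category, for $n\le\infty$, we mean a complete Segal $\Theta_n$-space. Fibres, pushouts and mapping spaces are meant in the homotopy-invariant sense. By completeness, an invertible $(r+1)$-cell is the same as a path in a space of $r$-cells with fixed boundary. We write $\phi\simeq\psi$ when parallel cells $\phi$ and $\psi$ are so connected.

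Fix an $(\infty,n)$-category $\CK$ and a simplicial set $X$. The case of skew monoidales is $X=\Delta^0$, while nerves of chaotic categories give the skew bicategories of~\cite{Warpings}. A \emph{skew multiplication indexed by $X$} assigns an object to each vertex of $X$, a $1$-cell $A_{01}$ to each edge, a $2$-cell $t\colon A_{01}A_{12}\to A_{02}$ to each $2$-simplex, and a $3$-cell $\alpha\colon(ab)c\to a(bc)$ to each $3$-simplex. Degenerate simplices are treated like all others. Here $1$-cells are composed in diagrammatic order, and terms such as $(ab)c$ denote composites of the $2$-cells $t$, with a variable for each input.

A \emph{unit} consists of a $2$-cell $I\colon 1\to A_{s_0v}$ for each vertex $v$, and $3$-cells $\lambda\colon Ia\to a$ and $\rho\colon a\to aI$ for each edge, such that
\begin{align}
(1\lambda)\,\alpha\,(\rho1)&\simeq 1 &&\colon ab\to ab, \label{U1}\\
\lambda\,\alpha&\simeq\lambda1 &&\colon (Ia)b\to ab, \label{U2}\\
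\alpha\,\rho&\simeq1\rho &&\colon ab\to a(bI), \label{U3}\\
\lambda_I\,\rho_I&\simeq1 &&\colon I\to I. \label{U4}
\end{align}
The first three are required for each $2$-simplex of $X$, and the last for each vertex. Inserting $I$ in a term changes the indexing simplex by the corresponding degeneracy, and we shall suppress these indices. All composites of this kind are described by planar trees, and are determined by them up to contractible choice. The interchange law of $\CK$ makes every $3$-cell natural in its variables.

The next result is that of Andrianopoulos~\cite{Andr}. We repeat the calculation to make clear that it does not use the pentagon.

\begin{proposition}\label{prop:andr}
Let $(I,\lambda,\rho)$ and $(I',\lambda',\rho')$ be units for the same skew multiplication. There are $3$-cells $\phi\colon I\to I'$, unique up to $\simeq$, with $(1\phi)\rho\simeq\rho'$. They are invertible, and $\lambda'(\phi1)\simeq\lambda$.
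\end{proposition}

\begin{proof}
Put $\phi=\lambda_{I'}\rho'_I$. By naturality and \eqref{U1}--\eqref{U3},
\begin{align*}
(1\lambda)(1\rho')\rho_a&\simeq(1\lambda)\,\alpha\,\rho'_{aI}\,\rho_a\simeq(1\lambda)\,\alpha\,(\rho_a1)\,\rho'_a\simeq\rho'_a,\\
\lambda'_a(\lambda1)(\rho'1)&\simeq\lambda'_a\,\lambda_{I'a}\,\alpha\,(\rho'1)\simeq\lambda_a\,(1\lambda'_a)\,\alpha\,(\rho'1)\simeq\lambda_a.
\end{align*}
Any $\psi\colon I\to J$ can be recovered from $(1\psi)\rho$, since $\lambda_J(1\psi)\rho_I\simeq\psi\lambda_I\rho_I\simeq\psi$. This gives uniqueness, and invertibility follows on exchanging the two units.
\end{proof}

\section{Nerves of higher categories}\label{sec:nerves}

We use Street's orientals~\cite{aos}, in Steiner's description~\cite{Steiner}. The \emph{faces} of $\Delta^m$ are the non-empty subsets $F$ of $M=\{0,\dots,m\}$, and the \emph{facets} are those omitting one vertex. Write $F_{>v}$ for the set of elements of $F$ greater than $v$, and orient the augmented chain complex by
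\[
\partial F=\sum_{v\in F}(-1)^{|F_{>v}|+1}(F\setminus v).
\]
A cell of the strict $\omega$-category $\mathcal O_m$ is a table $(u_r^-,u_r^+)_{r\ge0}$ of $r$-chains with non-negative coefficients, in which $u_0^\pm$ are vertices and $\partial u^\pm_{r+1}=u_r^+-u_r^-$. It is an $r$-cell when it vanishes above degree $r$, and $u_r^-=u_r^+$ is then its \emph{top chain}. Composition $\circ_r$ along $r$-cells adds the entries in degrees above $r$. Each face $F$ gives a generating cell $\atom F$. The chain $\atom F^-_r$ is the sum of the $r$-dimensional faces $G\subseteq F$ for which $|G_{>v}|$ is even for every $v\in F\setminus G$, and $\atom F^+_r$ is defined likewise with ``odd''.

The \emph{nerve} of $\CK$ is the simplicial space $\rN\CK_m=\Map(\mathcal O_m,\CK)$. A simplex is \emph{invertible} if the image of $\atom M$ is; this holds for degenerate simplices. A monoidal $(\infty,2)$-category is regarded as a pointed connected $(\infty,3)$-category, and one then takes pointed maps into the nerve. Our orientations are those of~\cite{BGLS} with the order of the vertices reversed, which does not alter $\bC$.

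We need two known facts. The first is Campion's theorem that the cell attachments building the orientals are also pushouts of weak higher categories~\cite[Theorems B and C]{Campion}; see also~\cite{GH}. The second is the usual form of a cell in a free strict $\omega$-category~\cite{aos,Steiner}.
\begin{itemize}
\item[(N1)] For a subcomplex $Y\subseteq\Delta^m$, a map $Y\to\rN\CK$ is the same as a functor to $\CK$ from the sub-$\omega$-category of cells supported on $Y$. The space of fillers of $\partial\Delta^m\to\rN\CK$ is the space of $m$-cells from the image of the source of $\atom M$ to the image of its target.
\item[(N2)] An $r$-cell of $\mathcal O_m$ is a $\circ_{r-1}$-composite of cells
\[
b_{r-1}\circ_{r-2}(\cdots(b_1\circ_0\atom G\circ_0a_1)\cdots)\circ_{r-2}a_{r-1},
\]
one for each term $G$ of its top chain, where $a_s$ and $b_s$ are $s$-cells.
\end{itemize}

The following is an explicit form of Street's analysis of horns~\cite{Fillers}.

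\begin{proposition}\label{prop:horn}
Let $m\ge1$, $j\in M$ and $D=M\setminus j$. There are $r$-cells $p_r,q_r$, for $1\le r<m$, such that on putting
\[
\sigma_0=\atom D,\qquad \sigma_r=q_r\circ_{r-1}\sigma_{r-1}\circ_{r-1}p_r,
\]
the cell $\sigma_{m-1}$ is the source of $\atom M$ if $m-j$ is even, and its target if $m-j$ is odd. The top chain of $p_r$ is the sum of the faces $G\cup j$ with $G$ a term of $\atom D^-_{r-1}$ and $|G_{>j}|$ odd. That of $q_r$ is the sum of the faces $G\cup j$ with $G$ a term of $\atom D^+_{r-1}$ and $|G_{>j}|$ even. All these faces contain $\{j-1,j,j+1\}\cap M$.
\end{proposition}

\begin{proof}
Call the stated sums $P_r$ and $Q_r$, for $1\le r\le m$, and put $P_0=Q_0=0$. If a neighbour $v\in M$ of $j$ were missing from one of the $G$, then $|G_{>v}|=|G_{>j}|$, whereas these have opposite parities. This proves the last claim.

Let $h$ be the contraction given by $hG=(-1)^{|G_{>j}|+1}(G\cup j)$ if $j\notin G$, and $hG=0$ otherwise, so that $\partial h+h\partial=1$. The terms of $\atom M^-_{r-1}$ not containing $j$ are the terms $G$ of $\atom D^-_{r-1}$ with $|G_{>j}|$ even, and similarly for targets. Therefore
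\[
P_r=h\bigl(\atom D^-_{r-1}-\atom M^-_{r-1}\bigr),\qquad Q_r=h\bigl(\atom M^+_{r-1}-\atom D^+_{r-1}\bigr).
\]
Suppose that $\sigma_{r-1}$ has been constructed, and that its table agrees with that of $\atom M$ below degree $r-1$, is $\atom D^\pm_{r-1}+P_{r-1}+Q_{r-1}$ in degree $r-1$, and agrees with that of $\atom D$ above. Then $b=(\sigma_{r-1})^-_{r-1}-\atom M^-_{r-1}$ is a cycle with $hb=P_r$, whence $\partial P_r=b$. So $P_r$ is the top chain of an $r$-cell $p_r$ from the $(r-1)$-source of $\atom M$ to that of $\sigma_{r-1}$. We obtain $q_r$ in the same way, and for $r<m$ the table of $\sigma_r$ again has the stated form. Finally take $r=m$. If $m-j$ is even then $P_m=0$, so $b=0$ and $\sigma_{m-1}$ is the source of $\atom M$. If $m-j$ is odd then $Q_m=0$, and it is the target.
\end{proof}

When using this proposition, we write $\tau$ for whichever of the source and target of $\atom M$ is not $\sigma_{m-1}$.

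The $2$-cells from the spine $01,12,\dots$ to the edge $0m$ are the triangulations of the polygon $M$; see~\cite{Tosmc}. The $3$-cells between them are composites of \emph{flips}, the flip of a tetrahedron $abcd$ replacing $abc,acd$ by $bcd,abd$. The $2$-source $L$ of $\atom M$ consists of the triangles $(0,v,v+1)$, and its $2$-target $R$ of the triangles $(v,v+1,m)$. Given a map from the $2$-skeleton of $\Delta^m$ to $\rN\CK$, let $E(M)$ be the higher category whose objects are the $3$-cells of $\CK$ from the image of $L$ to that of $R$. Define $L_G$, $R_G$ and $E(G)$ in the same way for each face $G$ of dimension at least three. We always number cells by their dimension in $\CK$.

A \emph{whiskering} $W$ of $G$ consists of a triangulation of the part of the polygon $M$ outside $G$, a sequence of flips from $L$ to the resulting extension of $L_G$, and a sequence of flips from the resulting extension of $R_G$ to $R$. Once the tetrahedra involved have been mapped to $\rN\CK$, it induces a functor $W\colon E(G)\to E(M)$. If $r\ge4$ and the cell in (N2) has $2$-source $L$ and $2$-target $R$, then the first three layers around $\atom G$ form a whiskering.

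For $m\ge4$, the first three layers in Proposition~\ref{prop:horn} likewise form a whiskering $W_j$ of $D$, which we can read off as follows.
\begin{itemize}
\item If $0<j<m$, it adds the triangle $(j-1,j,j+1)$, precomposes with the flip $(0,j-1,j,j+1)$ if $j>1$, and postcomposes with the flip $(j-1,j,j+1,m)$ if $j<m-1$.
\item If $j=0$, it adds the triangle $(0,1,m)$ and precomposes with the flips $(0,1,w,w+1)$ for $1<w<m$.
\end{itemize}

\section{The Catalan simplicial set and its families of simplices}\label{sec:catalan}

An $m$-simplex of $\bC$ is a labelling $\ell$ of the edges of $\Delta^m$ by $e$ and $c$, such that whenever $vw$ is an $e$-edge, so is every edge between vertices of the interval $[v,w]$. The simplicial operators pull labellings back, giving the label $e$ to an edge which is collapsed to a vertex. Thus $\ell$ is degenerate just when some $e$-edge $(v,v+1)$ has endpoints which are joined by the same label to each other vertex.

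Let $\pi_\ell$ be the surjection of ordinals which collapses the $e$-edges of the spine. We define $\bC_X\subseteq\bC\times X$ to consist of the pairs $(\ell,\xi)$ with $\xi$ in the image of $\pi_\ell^*$. It is a simplicial subset because $\pi_\ell$ collapses every $e$-edge, and $(\ell,\xi)$ is degenerate just when $\ell$ is. The simplices without $e$-edges generate a simplicial subset $\bS_X$, which has one non-degenerate $m$-simplex for each element of $X_m$. For $X=\Delta^0$ we recover $\bS\subset\bC$.

A \emph{skew semimonad indexed by $X$} is a map $\bS_X\to\rN\CK$. Its restriction to the $3$-skeleton is a skew multiplication. A map from a subcomplex of $\bC_X$ to $\rN\CK$ is \emph{strong} if it inverts every simplex of dimension at least four which has an $e$-edge.

We recall the non-degenerate simplices of low dimension from~\cite{BGLS}, naming each labelling by its minimal $c$-edges and giving the cell to which it is sent. In dimensions two and three they are
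\[
\begin{array}{ll@{\qquad\qquad}ll}
01,12 & t & 02 & I\\
01,12,23 & \alpha & 02,13 & \kappa\colon I\to I\\
02,23 & \lambda & 01,13 & \rho
\end{array}
\]
and we shall speak of simplices of \emph{type} $I$, $\lambda$, $\rho$ or $\kappa$. In dimension four they are
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
B_1 & 01,12,23,34 & (1\alpha)\,\alpha\,(\alpha1)\to\alpha\,\alpha\\
B_2 & 01,13,34 & (1\lambda)\,\alpha\,(\rho1)\to1\\
B_3 & 02,23,34 & \lambda1\to\lambda\,\alpha\\
B_4 & 01,12,24 & 1\rho\to\alpha\,\rho\\
B_5 & 02,24 & \kappa\to\lambda_I\,\rho_I\\
B_6 & 03,14 & \kappa\to1\\
B_7 & 01,13,24 & (1\kappa)\,\rho\to\rho\\
B_8 & 02,13,34 & \lambda\,(\kappa1)\to\lambda\\
B_9 & 02,13,24 & \kappa\,\kappa\to\lambda_I\,\rho_I.
\end{array}
\]
In particular, a strong map defined on the simplices of types $B_2,\dots,B_6$ provides a unit.

We now arrange the remaining simplices into sequences. Let $x=(\ell,\xi)$ be non-degenerate and outside $\bS_X$, and let $o$ be its first vertex for which $(o,o+1)$ is an $e$-edge. Then
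\begin{equation}\label{eq:nd}
\begin{gathered}
\text{if $w>o$ and $ow$ is an $e$-edge, then $w$ is not the last vertex,}\\
\text{and $(w,w+1)$ is an $e$-edge.}
\end{gathered}
\end{equation}
Otherwise $o$ and $o+1$ would both be joined by $e$ to the other vertices of $[o,w]$ and by $c$ to all the rest, and $x$ would be degenerate.

Define $x^+$ by inserting a new vertex immediately before $o$, joining it to all other vertices by $c$, and replacing $\xi$ by $s_o\xi$. This is again a non-degenerate simplex outside $\bS_X$, and it determines $x$. Write $x^{(k)}$ for the $k$th iterate, and call $y$ \emph{primitive} if it is not of the form $x^+$. The non-degenerate simplices outside $\bS_X$ are then partitioned into \emph{families} $y=y^{(0)},y^{(1)},y^{(2)},\dots$ with $y$ primitive. The \emph{rank} of a family is the pair consisting of the number of $e$-edges in the spine of $y$ and the dimension of $y$. Ranks are ordered lexicographically.

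\begin{proposition}\label{prop:families}
Let $y$ be primitive. A face of $y^{(k)}$ containing all the vertices of $y$ and $l$ of the new ones is $y^{(l)}$. Every other face lies in the subcomplex generated by $\bS_X$ and the families of lower rank.
\end{proposition}

\begin{proof}
The first claim is immediate. For the second, it suffices to consider the facet omitting a vertex $v$ of $y$. If $v$ is an endpoint of an $e$-edge of the spine, then this facet has fewer $e$-edges in its spine, and so does the non-degenerate simplex of which it is a degeneracy. Otherwise every edge at $v$ is labelled $c$. Then $d_vy$ is non-degenerate, with the same distinguished vertex $o$ and the same number of $e$-edges in its spine, and the facet is $(d_vy)^{(k)}$.
\end{proof}

By induction on rank, it follows that $\bS_X$, together with an initial segment of the families in any ordering refining rank, forms a subcomplex. Here and below, degeneracies are tacitly included.

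\section{The Catalan simplicial set classifies\\ unital skew semimonads}\label{sec:classify}

Fix a skew semimonad $f\colon\bS_X\to\rN\CK$ and a unit $(I,\lambda,\rho)$ for its skew multiplication. Let $x$ be an $m$-simplex of $\bC_X$, with $m\ge3$. A map to $\rN\CK$ from a subcomplex of $\Delta^m$ is \emph{standard} for $x$ if it agrees with $f$ on the faces of $x$ lying in $\bS_X$, sends degenerate faces to the corresponding degeneracies, sends faces of type $I$ to $I$, and sends faces of types $\lambda,\rho,\kappa$ to cells equivalent to $\lambda,\rho,1$. We use the same word for maps from subcomplexes of $\bC_X$. In the next three propositions we assume given a standard map, defined on the $2$-skeleton and on the tetrahedra which are flipped.

A \emph{slot} of $x=(\ell,\xi)$ is an edge $jo$, with $o=j+1$, such that the edges $01,\dots,jo$ of the spine are all labelled $c$, and $\xi$ is in the image of $s_j$. We write $(-)^I$ for the operation of substituting $I$ for the variable at this edge. A triangulation $T$ has exactly one triangle with side $jo$, and there are two possibilities.
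\begin{itemize}
\item The triangle is $vjo$ with $v<j$, and we call $T$ \emph{early}. Then $T^I$ has a subterm $uI$ at the slot, and $\rho$ gives a $3$-cell $\rho_T\colon\overline T\to T^I$. We put $\lambda_T=1$.
\item The triangle is $jow$ with $w>o$, and we call $T$ \emph{late}. If $ow$ is a $c$-edge, then $T^I$ has a subterm $Iu$ at the slot, and $\lambda$ gives $\lambda_T\colon T^I\to\overline T$. If $ow$ is an $e$-edge, the triangle is degenerate and we put $\overline T=T^I$ and $\lambda_T=1$. In both cases we put $\rho_T=1$.
\end{itemize}

\begin{proposition}\label{prop:flip}
Let $\gamma\colon T\to T'$ be a flip. If $T'$ is early then so is $T$, and $\gamma^I\rho_T\simeq\rho_{T'}\bar\gamma$ for some $3$-cell $\bar\gamma$. If $T$ is late then so is $T'$, and $\lambda_{T'}\gamma^I\simeq\bar\gamma\lambda_T$ for some $\bar\gamma$. When the tetrahedron of $\gamma$ contains $j$ and $o$ we may take $\bar\gamma=1$, unless it is $joww'$ with $ow$ an $e$-edge and $ww'$ a $c$-edge.
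\end{proposition}

\begin{proof}
If the tetrahedron does not contain both $j$ and $o$, then the triangle at the slot is unchanged, and the claims follow by naturality. A flip $vjow$ goes from an early triangulation to a late one, so there is nothing to prove. A flip $vv'jo$ is an instance of $\alpha$ between early triangulations, and the claim is~\eqref{U3}.

There remains a flip $joww'$, between late triangulations. Consider the labels of $(ow,ww',ow')$. For $(c,c,c)$ the flip is $\alpha$, and the claim is~\eqref{U2}. For $(e,e,c)$ the flip is $\rho$ and $\lambda_T=1$, so the claim is~\eqref{U4}. In the other cases the tetrahedron is degenerate and the flip is an identity. For $(c,e,c)$ and $(e,e,e)$ we have $\lambda_T=\lambda_{T'}$. For $(e,c,c)$ we have $\lambda_T=1$, and take $\bar\gamma=\lambda_{T'}$.
\end{proof}

Define a functor $g$ on $E(M)$ by
\[
g(\phi)=\lambda_R\circ\phi^I\circ\rho_L .
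\]
A face $G$ of dimension at least three which contains $j$ and $o$ inherits the slot, and so has a corresponding functor $g_G$ on $E(G)$.

\begin{proposition}\label{prop:factor}
For any whiskering $W$ of such a face $G$, the functor $gW$ factors up to homotopy through $g_G$.
\end{proposition}

\begin{proof}
Write $W(\phi)=b\circ H[\phi]\circ a$, where $H$ adds the triangles outside $G$, and $a$ and $b$ are sequences of flips. Then
\[
gW(\phi)\simeq\lambda_R\,b^I\circ H[\phi^I]\circ a^I\rho_L ,
\]
naturally in $\phi$. We claim that $a^I\rho_L\simeq H[\rho_{L_G}]\,a'$ for some $a'$. If $L_G$ is late this is trivial, since $\rho_{L_G}=1$. If $L_G$ is early, then so is $H[L_G]$, and we apply Proposition~\ref{prop:flip} to the flips of $a$, working backwards. In the same way $\lambda_R\,b^I\simeq b'\,H[\lambda_{R_G}]$ for some $b'$. Thus $gW(\phi)\simeq b'\circ H[g_G(\phi)]\circ a'$, naturally in $\phi$.
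\end{proof}

\begin{proposition}\label{prop:retract}
Suppose that $m\ge4$ and $x=z^+$, and take the slot $jo$ in which $j$ is the new vertex. Then $gW_j$ is homotopic to the identity of $E(M\setminus j)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:nd}, $om$ is a $c$-edge, so $\lambda_R$ is an instance of $\lambda$. Write $W_j(\phi)=q_3\circ H[\phi]\circ p_3$, and let $T$ and $T'$ be the source and target of $H[\phi]$.

Suppose first that $j>0$, and let $a$ be the variable at the edge $(j-1,j)$. Then $H[\phi]^I$ is $\phi$ with $aI$ substituted for $a$, while $\rho_T$ and $\rho_{T'}$ apply $\rho_a$ in this variable. Proposition~\ref{prop:flip} gives $p_3^I\rho_L\simeq\rho_T$, so by naturality
\[
gW_j(\phi)\simeq\lambda_R\,q_3^I\circ H[\phi]^I\circ\rho_T\simeq\lambda_R\,q_3^I\,\rho_{T'}\circ\phi .
\]
The flip $q_3=(j-1,j,o,m)$ is an instance of $\alpha$, and $\lambda_R\,q_3^I\,\rho_{T'}\simeq1$ by~\eqref{U1}.

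Suppose now that $j=0$. Then $q_3$ and $\rho_L$ are identities and $H[\phi]^I=I\phi$, so naturality gives $gW_j(\phi)\simeq\phi\circ\lambda_T\,p_3^I$. The flips in $p_3$ are $(j,o,w,w+1)$, and by~\eqref{eq:nd} none is the exception in Proposition~\ref{prop:flip}. Hence $\lambda_T\,p_3^I\simeq\lambda_L$, which is the identity because $(o,o+1)$ is an $e$-edge.

In both cases the homotopies are instances of interchange, or come from invertible $4$-cells independent of $\phi$. They are therefore homotopies of functors.
\end{proof}

We call the skew semimonad $f$ \emph{unital} if it has a unit such that, for every non-degenerate simplex $x$ of $\bS_X$ of dimension $m\ge4$ and every slot of $x$, the $m$-cell $g(f(x))$ is invertible. In words, each higher associativity cell becomes invertible on substituting $I$ for a variable and composing with $\rho$ and $\lambda$. When $n\le3$ this last condition is vacuous.

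\begin{proposition}\label{prop:necessary}
The restriction to $\bS_X$ of a strong map $\bC_X\to\rN\CK$ is unital.
\end{proposition}

\begin{proof}
We have seen that the map provides a unit. Given $x$ and a slot $jo$ as above, form an $(m+1)$-simplex $\hat x$ by inserting a vertex $v$ between $j$ and $o$, joined to these two by $e$ and to the others by $c$, and applying $s_j$ to the simplex of $X$. The triangle $jvo$ has type $I$, and the flips in $W_v$ have types $\rho$ and $\lambda$. Thus the whiskering $W_v$ of the facet $x$ of $\hat x$ is precisely $g$.

Apply Proposition~\ref{prop:horn} to $\hat x$ at $v$. Every facet other than $x$ has an $e$-edge, as does every term in the top chain of a $p_r$ or $q_r$. By (N2), the images of $\tau$, and of $p_r$ and $q_r$ for $r\ge4$, are invertible. Since $\hat x$ is inverted, the image of $\sigma_m$ is equivalent to that of $\tau$, and so is invertible. Composition with invertible cells reflects invertibility, so the image $g(f(x))$ of $\sigma_3$ is invertible.
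\end{proof}

For the converse we solve a lifting problem, which will give existence and uniqueness together. Call a subcomplex $Z\subseteq\bC_X$ \emph{admissible} if it is the union of $\bS_X$ and some families, and contains all simplices of types $B_2,\dots,B_6$. Fix such a $Z$, a unital skew semimonad $f$ with a unit witnessing this, a functor $U\colon\CK\to\CK'$, and a strong map $f'\colon Z\to\rN\CK'$ extending $Uf$. We represent $\rN\CK\to\rN\CK'$ by a Reedy fibration between Reedy fibrant objects, so that lifts of $f'$ may be taken strictly. A partial lift is \emph{good} if it is standard and strong.

By a \emph{problem} we mean a pair of parallel cells $\phi,\psi$ in $\CK$ together with a cell $U\phi\to U\psi$. It is \emph{solvable} if this cell is equivalent to the image of an invertible cell $\phi\to\psi$. A simplex whose boundary has been lifted poses a problem, which by (N1) is solvable just when the simplex has an invertible lift with that boundary.

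The functors $W$ and $g$, and the homotopies in Propositions~\ref{prop:factor} and~\ref{prop:retract}, are given by composition with cells of $\CK$. Using the images of those cells in $\CK'$, they commute with $U$, and so act on problems. Composition with cells of $\CK$ preserves solvability. An operation which is an equivalence in both $\CK$ and $\CK'$, compatibly with $U$, also reflects it.

\begin{proposition}\label{prop:step}
Let $y\in Z$ be primitive, and let $Z_0\subseteq Z$ be a subcomplex containing $\bS_X$ and the families of $Z$ of lower rank, but not $y$. Suppose that $y^{(k)}$ has dimension $d\ge3$, and that a good lift is given on $Z_0\cup y^{(0)}\cup\dots\cup y^{(k)}$; if $k=0$, it need only be given on $Z_0$. Then there is a good lift on $Z_0\cup y^{(0)}\cup\dots\cup y^{(k+1)}$ which agrees with it on $Z_0$ and on $y^{(l)}$ for $l<k$.
\end{proposition}

\begin{proof}
Write $z$ for the given lift of $y^{(k)}$; it will not be used if $k=0$. We work in the simplices $x=y^{(k+1)}$ and $x=y^{(k+2)}$, using the slot $jo$ in which $j$ is the last of the new vertices, and the notation of Proposition~\ref{prop:horn} at $j$. For any good lift of part of $x$ we have:
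\begin{itemize}
\item[($*$)] If $G$ is a lifted face of dimension at least four which has an $e$-edge, or which contains $j$ and $o$, then $gW$ inverts the lift of $G$, for every whiskering $W$.
\end{itemize}
Indeed, if $G$ has an $e$-edge then its lift is already invertible. If not, then $g_G$ inverts it because $f$ is unital, and Proposition~\ref{prop:factor} applies.

The condition on the shape of $G$ in ($*$) holds for the terms in the top chains of $p_r$ and $q_r$, since these contain $j$ and $o$. It also holds for every facet except possibly $d_jx$: the facet $d_ox$ has the $e$-edge $(o+1,o+2)$ by~\eqref{eq:nd}, and the others contain $j$ and $o$.

\emph{Step 1: correcting $z$.} Take $x=y^{(k+1)}$. By Proposition~\ref{prop:families}, we have a lift of the horn consisting of all the facets but $d_jx=y^{(k)}$. By ($*$) and (N2), $g$ inverts $p_r$ and $q_r$ for $4\le r\le d$, and by Proposition~\ref{prop:retract}, $gW_j$ is an equivalence. Consider the map which sends a filler of the boundary of $d_jx$ to the resulting value of $g(\sigma_d)$. It follows that this map is an equivalence onto the space of $d$-cells parallel to $g(\tau)$, both in $\CK$ and in $\CK'$.

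In $\CK'$, the invertible cell $g(f'(x))$ is a path between $g(\sigma_d)$ and $Ug(\tau)$. It makes $g(\tau)$ a point of the homotopy fibre over $g(\sigma_d)$. Let $z'$ be the corresponding lift of $d_jx$. By construction,
\begin{itemize}
\item[($**$)] the problem posed by $y^{(k+1)}$, with $z'$ on the facet $d_j$ and the given lifts on the others, becomes solvable after applying $g$.
\end{itemize}

We check that $z'$ is a good value for $y^{(k)}$. If $d\ge4$, then $g(\tau)$ is invertible by ($*$) and (N2), and the equivalence above reflects invertibility; so $z'$ is invertible. If $d=3$, then $y^{(k)}$ has type $\lambda$, $\rho$ or $\kappa$, and $x$ has type $B_2$, $B_4$ or $B_7$ respectively. The standard value $\lambda$, $\rho$ or $1$ on $d_jx$ makes $\sigma_3\simeq\tau$ in $\CK$, by~\eqref{U1}, by~\eqref{U3}, or trivially. It thus has the same image as $z'$ under the equivalence above, and so is equivalent to $z'$.

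\emph{Step 2: lifting $y^{(k+1)}$.} Now take $x=y^{(k+2)}$, of dimension $d+2$. We lift its $d$-skeleton as follows. A face containing $y$ and exactly $k$ new vertices receives $z$ if it contains $j$, and $z'$ if it does not. All other faces receive the given lifts. This is consistent, because $z$ and $z'$ have the same boundary, and it is good. Each facet of $x$ now poses a problem. That posed by $d_jx$ is the one we wish to solve, since all its facets omitting a new vertex carry $z'$.

The problem posed by any other facet becomes solvable after applying $gW$, for every whiskering $W$. If the facet omits a vertex of $y$, then it lies in $Z_0$ and is already lifted, and we use ($*$). If it omits a new vertex other than $j$, then its problem is exactly the one in ($**$), and we use Proposition~\ref{prop:factor}.

By (N2), the problems posed by the $(d+1)$-cells $p_{d+1}$, $q_{d+1}$ and $\tau$ therefore become solvable after applying $g$. Choose invertible solutions $\tilde p$, $\tilde q$ and $\tilde\tau$. Since $f'(x)$ is invertible, we have
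\[
g(q_{d+1})\circ_d g(\sigma_d)\circ_d g(p_{d+1})\simeq g(\tau)
\]
in $\CK'$. Hence $\tilde q^{-1}\circ_d\tilde\tau\circ_d\tilde p^{-1}$ solves the problem posed by $g(\sigma_d)$. This problem is obtained from that of $d_jx$ by applying the equivalence $gW_j$, and then composing with the cells $g(p_r)$ and $g(q_r)$ for $4\le r\le d$, which are invertible by ($*$). These operations reflect solvability. So $y^{(k+1)}$ has an invertible lift extending the lift $z'$ of $y^{(k)}$.
\end{proof}

\begin{proposition}\label{prop:contractible}
If $f$ is unital and $Z$ is admissible, then the space of strong extensions of $f$ to $Z$ is contractible.
\end{proposition}

\begin{proof}
We first show that, for any $U$ and $f'$ as above, there is a good lift on all of $Z$. Well-order the families of $Z$ compatibly with rank. Taking unions at limit stages, it suffices to extend a good lift over one further family, with primitive element $y$.

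If $y$ has dimension at least three, apply Proposition~\ref{prop:step} for $k=0,1,2,\dots$ in turn. Each simplex is changed at most once, so this gives a good lift on the whole family. Otherwise $y$ has type $I$, and $y^{(1)}$ has type $\rho$. As $Z$ is admissible, $f'$ provides a unit $(I',\lambda',\rho')$ for $Uf$. Proposition~\ref{prop:andr} gives an invertible $\phi\colon UI\to I'$ with $(1\phi)\,U\rho\simeq\rho'$, and these data exhibit $I$ and $\rho$ as lifts of $y$ and $y^{(1)}$. We then apply Proposition~\ref{prop:step} for $k=1,2,\dots$.

Now let $S$ be a sphere of dimension at least $-1$. A map from $S$ to the space of strong extensions is a map $f'$ as above, where $U$ is the diagonal $\CK\to\CK^S$; it is strong because invertibility in $\CK^S$ is detected pointwise. A good lift of $f'$ is an extension of this map over the disc.
\end{proof}

The unital skew semimonads form a union of components of $\Map(\bS_X,\rN\CK)$, and the strong maps form a union of components of $\Map(\bC_X,\rN\CK)$. Propositions~\ref{prop:necessary} and~\ref{prop:contractible}, with $Z=\bC_X$, now give our main result.

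\begin{theorem}\label{thm:main}
Let $\CK$ be an $(\infty,n)$-category, $n\le\infty$, and let $X$ be a simplicial set. Restriction to $\bS_X$ is an equivalence from the space of strong maps $\bC_X\to\rN\CK$ to the space of unital skew semimonads in $\CK$ indexed by $X$.
\end{theorem}

For an $(\infty,3)$-category $\CK$, write $\mathrm h\CK$ for the result of replacing each space of $3$-cells between parallel $2$-cells by its set of components, and completing.

\begin{corollary}\label{cor:three}
Let $\CK$ be an $(\infty,3)$-category. The space of extensions of a skew semimonad to $\bC_X$ is contractible if there exist $I,\lambda,\rho$ satisfying \eqref{U1}--\eqref{U4}, and is empty otherwise. In particular, the following square is a pullback:
\[
\begin{CD}
\Map(\bC_X,\rN\CK) @>>> \Map(\bC_X,\rN\mathrm h\CK)\\
@VVV @VVV\\
\Map(\bS_X,\rN\CK) @>>> \Map(\bS_X,\rN\mathrm h\CK).
\end{CD}
\]
The same holds for pointed maps from $\bC$, and so for monoidal $(\infty,2)$-categories.
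\end{corollary}

\begin{proof}
All cells of dimension at least four are invertible, so every map is strong and every skew semimonad with a unit is unital. A unit exists in $\CK$ just when one exists in $\mathrm h\CK$, which gives the pullback. The pointed version follows on taking fibres, since the vertex of $\bC$ lies in $\bS$.
\end{proof}

\begin{remark}
Tricategories, and in particular monoidal bicategories, appear in this language as the case $\CK=\mathrm h\CK$. A skew semimonad is then a skew multiplication satisfying the pentagon, and by Proposition~\ref{prop:andr} its groupoid of units is empty or contractible. So the corollary identifies the space of pointed maps from $\bC$ to the nerve of a monoidal bicategory with the space of skew monoidales in it. This is the theorem of~\cite{BGLS}, with an equivalence in place of the bijection and with no change of unit object.
\end{remark}

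\begin{proposition}\label{prop:sharp}
There is a strict $4$-category containing a unital skew semimonad which has infinitely many inequivalent extensions to $\bC$, all with $\kappa=1$. Hence restriction from $\Map(\bC,\rN\CK)$ to $\Map(\bS,\rN\CK)$ is an inclusion of components for all $(\infty,n)$-categories $\CK$ if and only if $n\le3$.
\end{proposition}

\begin{proof}
Let $\CA$ be the category of the ordinals $[s]$, $s\ge0$, with its hom-sets ordered pointwise. Let $\CK$ have one object, and the natural numbers as $1$-cells. A $2$-cell $l\to l'$ is a list of $l'$ functors $\CA^{l_i}\to\CA$ with $\sum l_i=l$, each a projection or a constant. The $3$-cells are lists of natural transformations, and the $4$-cells are inequalities $\le$. The only invertible cells are identities, so $\rN\CK$ is a simplicial set. Parallel $4$-cells are equal, so a map $\bC\to\rN\CK$ amounts to its values up to dimension three, subject to the nine inequalities $B_1,\dots,B_9$.

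Take the product $ab=b$ and $\alpha=1$. For any $s$, take $I=[s]$, let $\lambda$ and $\kappa$ be identities, and let $\rho_a\colon a\to aI=[s]$ be constant at $s$. Then $B_5$ and $B_9$ ask that $1\le\rho_I$, which is true, and the other seven are equalities. For $s=0$ the map is strong, so the semimonad is unital.
\end{proof}

\begin{remark}
The invertibility condition in the definition of ``unital'' is not automatic either. For even $m\ge4$, let $\CK$ have one cell in each dimension below $m$, and the monoid $\mathbb N$ of $m$-cells. An $(m+1)$-simplex has equally many facets in its source and its target, so there is a skew semimonad sending the non-degenerate $m$-simplex of $\bS$ to $1\in\mathbb N$. It has a unit, but is not unital.
\end{remark}

\section{Smaller classifying objects}\label{sec:small}

We now take $X=\Delta^0$ and $n=3$. Let $\bC'$ be the union of $\bS$ and the families of the six primitive simplices of types $I,\lambda,\kappa,B_3,B_5,B_6$. Up to degeneracy, its simplices are obtained from the faces of $B_3$, $B_5$ and $B_6$ by prefixing vertices all of whose edges are labelled $c$, so it is a subcomplex. It is admissible, since $B_2$ and $B_4$ lie in the families of $\lambda$ and $I$. It has seven non-degenerate simplices in each dimension at least four.

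\begin{corollary}\label{cor:seven}
For every $(\infty,3)$-category $\CK$, restriction from $\Map(\bC,\rN\CK)$ to $\Map(\bC',\rN\CK)$ is an equivalence.
\end{corollary}

\begin{proof}
Over a skew semimonad with a unit, both fibres are contractible by Proposition~\ref{prop:contractible}. Over any other, both are empty.
\end{proof}

We can do better if we allow cells which are not simplices. Write $\Phi Y$ for the $(\infty,3)$-category corepresenting $\Map(Y,\rN(-))$. A \emph{presentation} of an $(\infty,3)$-category exhibits it as the colimit of a sequence which starts from the empty category and freely attaches one cell at each step, with finitely many cells in each dimension. By (N1), $\Phi\bC$ has a presentation with a Motzkin number of cells in each dimension, and $\Phi\bS$ has one with a single cell in each dimension.

\begin{theorem}\label{thm:finite}
The $(\infty,3)$-category $\Phi\bC$ is obtained from $\Phi\bS$ by attaching $18$ cells, of dimension at most five. It therefore has a presentation with exactly one cell in each dimension $m\ge6$. Every presentation of $\Phi\bC$ has at least one cell in each dimension $m\ge4$.
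\end{theorem}

\begin{proof}
We work under $\Phi\bS$. Form $\CP$ by attaching a $2$-cell $I$, two $3$-cells $\lambda$ and $\rho$, and four $4$-cells for \eqref{U1}--\eqref{U4}. By Corollary~\ref{cor:three}, for any $\CK$ under $\Phi\bS$, the space of functors $\Phi\bC\to\CK$ is contractible if the space $F$ of functors $\CP\to\CK$ is non-empty, and is empty otherwise. In particular there are functors $\CP\to\Phi\bC\to\CP$. Call their composite $\epsilon$, and let $\CQ$ be the coequaliser of $\epsilon$ and the identity.

The space of functors $\CQ\to\CK$ consists of the points $u\in F$ equipped with a path from $\epsilon^*u$ to $u$. If $F$ is non-empty then $\epsilon^*$ factors through a contractible space, so this is a space of paths with one fixed end, and is contractible. If $F$ is empty, it is empty. Hence $\CQ\simeq\Phi\bC$.

Now $\CQ$ is obtained from $\CP$ by adjoining, for each of the seven cells in turn, an invertible cell of one dimension higher. Six of these have dimension four or five, and are automatically invertible. The seventh is an invertible $3$-cell, which we present by a $3$-cell, a left inverse, a right inverse, and two $4$-cells. The total is $7+6+5=18$.

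For the lower bound, fix $m\ge4$. Let $\CM'$ be the $2$-category with one object, with the natural numbers as $1$-cells, and with the order-preserving and endpoint-preserving maps $[l']\to[l]$ as $2$-cells $l\to l'$. Its $1$-cell $1$ is a monad, giving a map $\mu\colon\bC\to\rN\CM'$. Using normalised chains, put
\[
\Gamma_l=C_m(\Delta^l)/\partial C_{m+1}(\Delta^l).
\]
Form a strict $m$-category by adjoining a group $\Gamma_l$ of $m$-cells on the iterated identity of each $2$-cell with source $l$. To compose such cells in any direction, push the chains forward to the source of the composite and add them. Let $\CM$ be the associated $(\infty,3)$-category, so that $\mathrm h\CM=\CM'$.

Consider the lifts along $\CM\to\CM'$ of an $r$-cell whose boundary has been lifted. For $r\le m$ they form an Eilenberg--Mac~Lane space $K(\Gamma_l,m-r)$, where $l$ is the $1$-source of the cell, or $0$ if $r=0$. For $r>m$ they form an empty or contractible space. Suppose that $\Phi\bC$ had a presentation without $m$-cells. Then the space of lifts of $\mu$ would be connected or empty at each stage, and from some stage on the restriction maps would be inclusions of components. So the space of lifts of $\mu$ would be connected or empty.

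By Corollary~\ref{cor:three}, this is also the space of lifts of $\mu|_{\bS}$. Since $\Gamma_l=0$ for $l<m$, the lifts over the $m$-skeleton of $\bS$ form the discrete space $\Gamma_m=\mathbb Z$. Each integer $s$ extends over all of $\bS$: the only condition is imposed by the $(m+1)$-simplex, and says that $s\,\partial[\Delta^{m+1}]=0$ in $\Gamma_{m+1}$. The space of lifts therefore has infinitely many components, a contradiction.
\end{proof}

\end{document}
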